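\documentclass[a4paper,english,cleveref]{lipics-v2021}
\usepackage{booktabs}
\usepackage{mathtools}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\hideLIPIcs
\nolinenumbers

\title{Universality of the Disk Radius in Hyperbolic Uniform Disk Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Whether a graph is an intersection graph of radius-$r$ disks in the hyperbolic plane, i.e., a hyperbolic uniform disk graph (HUDG) with radius $r$, depends on $r$.
We determine all ways in which it can depend on $r$.
The sets of radii at which a graph can be represented are exactly the finite unions of open intervals whose finite endpoints are logarithms of algebraic numbers.

We also show that every $n$-vertex HUDG has a representation with radius $2^{O(n)}$, and that radius $2^{\Omega(n)}$ can be necessary, even for graphs of bounded degree and bounded pathwidth.
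This answers a question of Bläsius, Dohse, Haun, and Merker [SoCG '26] and refutes their conjecture that radius $O(\log n)$ suffices.

Our main construction turns a system of strict polynomial inequalities with parameter $\cosh 2r$ into a graph of linear size that can be represented at precisely the radii for which the system is solvable.
It also shows that recognizing strongly hyperbolic uniform disk graphs, the class underlying threshold hyperbolic random graphs, is $\exists\R$-complete.
\end{abstract}

\section{Introduction}

A \emph{hyperbolic uniform disk graph (HUDG)} is an intersection graph of congruent disks in the hyperbolic plane.
Since this plane cannot be rescaled, the common radius $r$ is an essential parameter.
Choosing it amounts to fixing unit disks and choosing the curvature $-r^2$.
If all disk centers lie within distance $2r$ of one point, the graph is a \emph{strongly hyperbolic uniform disk graph (SHUDG)}~\cite{BFKS}.
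This subclass contains the threshold hyperbolic random graphs used to model complex networks~\cite{KPKVB}.

Much recent work asks how HUDGs depend on $r$.
Small radii allow large grids, while large radii allow large stars, give small clique-based separators, and make the independent set problem easier~\cite{BHKWW}.
Bläsius, Dohse, Haun, and Merker~\cite{BDHM} proved that, for constant clique number, product structure is guaranteed exactly when $r \in O(1)$.
All these effects level off at $r \in \Theta(\log n)$, where there is room for a star on all $n$ vertices.
This led the authors of~\cite{BDHM} to conjecture that larger radii do not change the graph class any further.
On the other hand, Bläsius, Großkreutz, and von der Heydt~\cite{BGH} found a graph that is a HUDG for small and for large radii, but not for some radii in between.

Both the conjecture and the example concern the \emph{radius set}
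\[
  R(G) = \{ r > 0 \mid G \text{ is a HUDG with radius } r \}.
\]
We define $R_s(G) \subseteq R(G)$ analogously for SHUDGs.
In this paper, we characterize the possible radius sets and determine how large and how small their endpoints can be.

\subsection{Main Results and Discussion}

It is easy to see that a radius set is open and that it is semialgebraic over $\mathbb{Q}$ in the parameter $\cosh 2r$.
Our main theorem says that there is no other restriction.

\begin{theorem}\label{main:universal}
For a set $U \subseteq (0,\infty)$, the following are equivalent.
\begin{enumerate}
  \item There is a graph $G$ with $R(G) = U$.
  \item There is a graph $G$ with $R_s(G) = U$.
  \item There is a graph $G$ that is covered by four cliques and has $R(G) = R_s(G) = U$.
  \item $U$ is a finite union of open intervals, and $e^{\rho}$ is algebraic for each finite endpoint $\rho$.
\end{enumerate}
\end{theorem}

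In particular, the classes of HUDGs for any two distinct radii are incomparable, and a single finite graph can determine the curvature to any desired precision.
There is also, for example, a graph that is a HUDG for every radius except $\ln 2$.

\subparagraph{Bounds on the Disk Radius.}
For fixed $n$, the class of HUDGs does stop changing eventually, but this happens at exponential radius.

\begin{theorem}\label{main:bounds}
There is a constant $C$ such that for every $n$-vertex graph $G$, all boundary points of $R(G)$ in $(0,\infty)$ lie strictly between $2^{-2^{Cn}}$ and $2^{Cn}$.
Hence, every $n$-vertex HUDG has a representation with radius in this range.
Both bounds are tight up to the value of $C$: there are families of $n$-vertex SHUDGs with radius sets $(\rho,\infty)$, $(0,\rho)$, and $(0,\rho')$, respectively, where $\rho = 2^{\Omega(n)}$ and $\rho' = 2^{-2^{\Omega(n)}}$.
\end{theorem}

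Thus, far beyond $\log n$, increasing the radius both adds and removes graphs.
The graphs behind \cref{main:bounds} are dense.
One might hope that the conjecture survives for constant clique number, which is the setting of product structure, or at least when there are no large stars.
A separate construction rules this out.

\begin{theorem}\label{main:sparse}
There is a family of $n$-vertex HUDGs of bounded bandwidth, and hence of bounded degree and pathwidth, all of whose representations have radius $2^{\Omega(n)}$.
\end{theorem}

\subparagraph{Recognition.}
Our main construction is efficient, which settles the complexity of recognizing SHUDGs.

\begin{theorem}\label{main:hard}
Recognizing SHUDGs is $\exists\R$-complete.
It is $\exists\R$-hard to distinguish graphs with $R_s(G) = (0,\infty)$ from graphs with $R(G) = \emptyset$, and also from $n$-vertex SHUDGs that require radius $2^{\Omega(n)}$.
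\end{theorem}

\subparagraph{Connections to Earlier Work.}
To our knowledge, the best previous lower bound on the required radius was $\Omega(\log n)$, attained by stars~\cite{BFKS,BHKWW}.
The closest result to \cref{main:universal} is the disconnected radius set from~\cite{BGH}.
In the language of that paper, we characterize the sets of radii at which a graph can have hyperbolic sphericity at most~$2$.
For trees in place of the hyperbolic plane, Høgemo~\cite{Hog} proved that leaf powers can require an exponential distance threshold.
Bieker, Bläsius, Dohse, and Jungeblut~\cite{BBDJ} proved that recognizing HUDGs is $\exists\R$-complete, by transferring the Euclidean reduction of McDiarmid and Müller~\cite{MM}.
We know of no previous hardness result for SHUDGs.

Encoding arithmetic in planar configurations is the basis of Mnëv's universality theorem~\cite{Mnev}.
From Shor's proof~\cite{Shor} we take the idea of keeping the combinatorial type fixed by means of large free parameters.
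Our cut systems (\cref{sec:transfer}) resemble allowable sequences, for which universality is due to Hoffmann and Merckx~\cite{HM}.
Repeated squaring is the usual source of doubly exponential bounds~\cite{GPS,MM}.

The reductions in~\cite{MM,BBDJ} extract an arrangement of bisectors from a representation, and the combinatorics of such an arrangement says nothing about curvature.
We therefore need a way of measuring $r$ that uses only adjacencies, is exact, and works with one graph for all $r$.
What we measure is the angle of an equilateral triangle with side length $2r$.
\Cref{sec:triangle} forces such a triangle approximately.
\Cref{sec:sparse} shrinks the error by repeated squaring, and \cref{sec:universal} obtains an exact measurement.

\section{Preliminaries}

\subsection{Geometric Graphs}

A \emph{representation} of $G$ with radius $r$ places the vertices in the hyperbolic plane so that two vertices are adjacent if and only if their distance $d$ is at most $2r$.
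It is \emph{strong} if some point is within distance $2r$ of all vertices.
We identify vertices with their positions.
A vertex \emph{splits} a set of other vertices if it is adjacent to some but not all of them.
Given $r$, we write
\[
  c = \cosh 2r
  \qquad\text{and}\qquad
  f(x,y) = \frac{\cosh d(x,y) - 1}{c-1} = \frac{\sinh^2(d(x,y)/2)}{\sinh^2 r},
\]
so that adjacency means $f \le 1$.
In the Poincaré disk, $\sinh(d(x,y)/2) = |x-y|/\sqrt{(1-|x|^2)(1-|y|^2)}$.
Hence, Ptolemy's inequality carries over from the Euclidean plane:
\begin{equation}\label{eq:ptolemy}
  \sqrt{f(x,y)f(v,w)} \le \sqrt{f(x,v)f(y,w)} + \sqrt{f(x,w)f(y,v)}.
\end{equation}
A \emph{unit triangle} consists of three points with pairwise distance $2r$.
Its angle $\theta \in (0,\pi/3)$ satisfies $\cos\theta = c/(c+1)$.
We set $\tau = 2\cos\theta \in (1,2)$, so $2 - \tau = 2/(c+1)$.

All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.
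In particular, \emph{they do not depend on $r$}.
Likewise, an error bound $\delta$ or $\eta$ is called \emph{small} if it is below a suitable absolute constant.

\subsection{Triangle Coordinates}

We use coordinates that behave uniformly for $r \to 0$ and $r \to \infty$.
Fix a unit triangle $z_0,z_1,z_2$.
Let $f_i(x) = f(x,z_i)$ and $\bar x = (f_0(x),f_1(x),f_2(x)) \in \R^3$.
We write $\|x-y\|$ for the Euclidean length $|\bar x - \bar y|$ and call $x$ and $y$ \emph{$\delta$-close} if $\|x-y\| \le \delta$.

In the hyperboloid model, points are vectors in $\R^3$ and $\langle x,y\rangle = \cosh d(x,y)$ is bilinear.
Let $\xi(x) = (\xi_0,\xi_1,\xi_2)$ be the coefficients of $x$ in the basis $z_0,z_1,z_2$.
Let $J$ be the all-ones matrix and $M = I - \frac{c}{2c+1}J$.
The eigenvalues of $M$ are $1$, $1$, and a number in $(-\frac12,0)$, so $M$ has operator norm $1$.
Finally, let $z_i'$ be the mirror image of $z_i$ in the line through the other two corners.

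\begin{lemma}\label{lem:coordinates}
For all points $x,x',y,y'$, we have
\begin{gather}
  \xi(x) - \xi(x') = -M(\bar x - \bar x'), \qquad f(x,y) - f(x,y') = \xi(x)\cdot(\bar y - \bar y'), \label{eq:xi}\\
  |f(x,y) - f(x,y') - f(x',y) + f(x',y')| \le \|x-x'\|\,\|y-y'\|, \label{eq:mixed}\\
  |f(x,y) - f(x',y)| \le \|x-x'\|\,(1 + \|y - z_0\|), \label{eq:lip}\\
  f(x,y) = \tfrac12 (\bar x - \bar y)^{\top} M (\bar x - \bar y), \label{eq:quadric}\\
  f(x,z_0') = \tau f_1(x) + \tau f_2(x) - f_0(x) + 2 - \tau. \label{eq:mirror}
\end{gather}
If $x$ and $x'$ are $\delta$-close to $z_i$, then
\begin{equation}\label{eq:flat}
  |f_i(x) - f_i(x')| \le \delta\,\|x-x'\|.
\end{equation}
\end{lemma}

\begin{proof}
The Gram matrix of $z_0,z_1,z_2$ is $cJ - (c-1)I$, and its inverse is $-M/(c-1)$.
Together with $\langle x,z_i\rangle = 1 + (c-1)f_i(x)$, this gives \eqref{eq:xi}.
Thus, the expression in \eqref{eq:mixed} equals $-(\bar x - \bar x')^\top M(\bar y - \bar y')$.
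This proves \eqref{eq:mixed}, and the case $y = x$, $y' = x'$ gives \eqref{eq:quadric}.
Inequality \eqref{eq:lip} follows from \eqref{eq:mixed} with $y' = z_0$.
Equation \eqref{eq:mirror} follows from $z_0' = \tau z_1 + \tau z_2 - z_0$.
Finally, \eqref{eq:quadric} yields $f_i(x) - f_i(x') = \frac12(\bar x - \bar x')^\top M(\bar x + \bar x' - 2\bar z_i)$, which implies \eqref{eq:flat}.
\end{proof}

By \eqref{eq:mirror}, we have $f(z_0,z_0') = 2+\tau$.
The same equation shows that the distances $\|\cdot\|$ defined by two unit triangles with a common side agree up to a constant factor.

\subsection{Polar Coordinates}

Consider polar coordinates around an origin $o$, and let $\psi(x)$ be the polar angle of $x$ divided by~$\theta$.
Let $\sigma(t) = (1-\cos\theta t)/(1-\cos\theta)$.
This function is even and increases on $[0,\pi/\theta]$.
It satisfies $\sigma(1) = 1$ and $\sigma(t) = O(t^2)$, and on $[\frac12,\frac32]$ its derivative lies between two positive absolute constants.

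\begin{lemma}\label{lem:polar}
If $f(o,x)$ and $f(o,y)$ differ from $1$ by at most $h \le \frac12$, then
\[
  f(x,y) = (1+O(h))\,\sigma(\psi(x) - \psi(y)) + O(h^2).
\]
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be the distances of $x,y$ from $o$, and let $\varphi$ be the angle between them.
By the law of cosines,
\[
  f(x,y) = \frac{\sinh^2((\rho-\rho')/2)}{\sinh^2 r} + \frac{\sinh\rho\,\sinh\rho'}{c-1}\,(1-\cos\varphi).
\]
As $\sinh$ is superadditive on $[0,\infty)$, the first term is at most $(\sqrt{f(o,x)} - \sqrt{f(o,y)})^2 = O(h^2)$.
For the second, $\sinh^2\rho = (\cosh\rho - 1)(\cosh\rho+1) = (1+O(h))(c^2-1)$, and likewise for $\rho'$.
It remains to use $c+1 = 1/(1-\cos\theta)$.
\end{proof}

\section{Forcing a Unit Triangle}\label{sec:triangle}

Both of our constructions need three sets of vertices that lie close to the corners of a unit triangle in every representation, whatever its radius.
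We begin with a robust version of the fact that two circles meet in only two points.

\begin{lemma}\label{lem:pin}
Let $z_0,z_1,z_2$ be a unit triangle, let $y$ be a point, and let $\delta$ be small.
Suppose that for each $i \in \{1,2\}$ there are points $x,x'$, possibly equal, that are $\delta$-close to $z_i$ and satisfy $f(x,y) \le 1+\delta$ and $f(x',y) \ge 1-\delta$.
Then $y$ is $O(\delta)$-close to $z_0$ or to $z_0'$.
\end{lemma}

\begin{proof}
Let $v = \bar y - \bar z_0 = (f_0(y), f_1(y)-1, f_2(y)-1)$.
By \eqref{eq:lip}, we have $|v_1|,|v_2| \le \delta(2+|v|)$, and hence $|v| = O(1+v_0)$.
The diagonal entries of $M$ are $2/(2+\tau)$, so \eqref{eq:quadric} gives
\[
  v_0 = \frac{v_0^2}{2+\tau} + O\big(\delta(1+v_0)^2\big).
\]
As $\delta$ is small, this implies $v_0 = O(1)$.
It follows that $v_1,v_2 = O(\delta)$ and that $v_0$ is within $O(\delta)$ of $0$ or of $2+\tau$.
\end{proof}

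Next, an approximate unit triangle is close to an exact one.

\begin{lemma}\label{lem:snap}
Let $U_0,U_1,U_2$ be cliques in a representation, let $x_i \in U_i$, and let $\delta$ be small.
Suppose that $|f(x_i,y) - 1| \le \delta$ whenever $y \in U_j$ and $j \ne i$.
Then there is a unit triangle with $z_0 = x_0$ such that all vertices of $U_i$ are $O(\delta)$-close to $z_i$, for each $i$.
\end{lemma}

\begin{proof}
Use polar coordinates around $z_0 = x_0$ with $\psi(x_1) = 0$ and $\psi(x_2) \in [0,\pi/\theta]$.
\Cref{lem:polar} gives $\sigma(\psi(x_2)) = 1+O(\delta)$, so $\psi(x_2) = 1+O(\delta)$.
Let $z_1$ and $z_2$ be the points at distance $2r$ from $z_0$ with $\psi = 0$ and $\psi = 1$.
By \cref{lem:polar} again, each $x_i$ is $O(\delta)$-close to $z_i$.
By \cref{lem:pin}, every $y \in U_j$ is $O(\delta)$-close to $z_j$ or to $z_j'$.
In the second case $f(x_j,y) = 2+\tau+O(\delta) > 1$, which is impossible in a clique.
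\end{proof}

A \emph{cyclic pattern} of length $N$ in a graph consists of disjoint non-empty vertex sets $V_i^k$, for $i \in \mathbb{Z}_3$ and $k \in [N]$, such that
\begin{itemize}
  \item $\bigcup_k V_i^k$ is a clique for each $i$, and
  \item for $k \ne l$, vertices $x \in V_i^k$ and $y \in V_{i+1}^l$ are adjacent if and only if $k < l$.
\end{itemize}
We call $V_0^k \cup V_1^k \cup V_2^k$ the $k$-th \emph{copy}.
The edges between the three sets of one copy are unrestricted.

\begin{lemma}\label{lem:anchor}
For every $\eta > 0$ there is an $N$ with the following property.
For every representation, with any radius, of a graph with a cyclic pattern of length $N$, there are an index $l$ and a unit triangle with $z_0 \in V_0^l$ such that all vertices of $V_i^l$ are $\eta$-close to $z_i$, for each~$i$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the copies with even index.
We first bound $f$ on $S$.
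Let $x,y \in S$ be non-adjacent vertices from different copies, say $x \in V_i^k$ and $y \in V_{i+1}^l$ with $k \ge l+2$.
Any $v \in V_i^1$ and $w \in V_{i+2}^{l+1}$ are non-adjacent common neighbors of $x$ and $y$, so \eqref{eq:ptolemy} gives $f(x,y) \le 4$.
If $x,y \in S$ are in the same copy, apply \eqref{eq:ptolemy} with non-adjacent vertices $v,w$ from two other even copies.
Altogether, $f \le 64$ on $S$.

By the hyperboloid model, the functions $f(x,\cdot)\colon S \to \R$ for $x \in S$ lie in a vector space of dimension at most $4$.
In the maximum norm, they lie in a ball of radius $64$.
Given $\delta > 0$, a volume argument partitions this ball into cells of diameter at most $\delta$, with a bound on their number that depends only on $\delta$.

Choose $x_i^k \in V_i^k$ for all $i$ and $k$.
If $N$ is large enough, there are even indices $k<l<m$ such that, for each $i$, the functions of $x_i^k,x_i^l,x_i^m$ lie in one cell.
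A vertex $y \in V_j^l$ with $j \ne i$ is adjacent to exactly one of $x_i^k$ and $x_i^m$.
Hence $|f(x_i^l,y) - 1| \le \delta$.
For a suitable $\delta$, the claim now follows from \cref{lem:snap}.
\end{proof}

\section{Bounded-Degree HUDGs Can Require Exponential Radius}\label{sec:sparse}

In this section, we prove \cref{main:sparse}.
We place cliques of constant size along a strip of unit triangles.
\Cref{lem:anchor} makes the first triangle approximately correct, and every three steps square the error.
At the end of the strip we add one vertex that fits only if $1/c$ is at most a constant times the remaining error.

\subsection{Construction}

We construct the graphs in the limit $r \to \infty$, where disks become horodisks and $\sqrt f$ becomes a determinant, as for Penner's $\lambda$-lengths~\cite{Pen}.

\begin{lemma}\label{lem:limit}
Let $V$ be a finite set of non-zero vectors in $\R^2$ with $|\det(v,w)| \ne 1$ for all $v,w \in V$.
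The graph on $V$ in which $v$ and $w$ are adjacent when $|\det(v,w)| < 1$ is a HUDG for all sufficiently large $r$.
\end{lemma}

\begin{proof}
After a rotation, no vector has second coordinate $0$.
Map $(v_1,v_2)$ to the point $(2\sinh r\cdot v_1/v_2,\ 1/v_2^2)$ of the upper half-plane.
In this model, $\sinh^2(d/2)$ is the squared Euclidean distance divided by four times the product of the heights.
Thus, $f(v,w) \to \det(v,w)^2$ as $r \to \infty$.
\end{proof}

Let $k \ge 1$ and $m = 3k+3$.
The \emph{sites} are $0,1,\dots,m+3$ and an extra site $*$.
A site $j \ge 3$ has the two \emph{parents} $j-1$ and $j-2$ and the \emph{opposite} $j-3$.
The site $*$ has parents $m-1$ and $m+1$ and opposite $m$.
We construct a graph $H$ consisting of one clique $V_j$ for each site and a \emph{final vertex}.
Each $V_j$ contains a non-empty \emph{core} $U_j$, where $U_j = V_j$ for $j \in \{0,1,2\}$.
For all other sites $j$, we ensure the first two of the following properties.
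\begin{description}
  \item[(a)] Every vertex of $V_j$ splits the cores of both parents and has no neighbor in the core of the opposite.
  \item[(b)] For each parent $i$, there are $y,y' \in U_i$ and $x' \in V_j$ such that all vertices of $U_j$ are adjacent to $y$ but not to $y'$, while $x'$ is adjacent to $y'$ but not to $y$.
  \item[(c)] The final vertex splits each of $U_{m-3}$, $U_*$, and $U_{m+3}$.
\end{description}

\begin{lemma}\label{lem:sparse-construction}
For all $k$ and $N$, there is a HUDG with $\Theta(kN)$ vertices and bandwidth $O(N)$ that consists of $N$ induced copies of such a graph $H$, and in which the copies of $V_0,V_1,V_2$ form a cyclic pattern.
\end{lemma}

\begin{proof}
Let $\zeta_0,\zeta_1 \in \R^2$ have equal length, angle $2\pi/3$, and determinant $1$.
Put $\zeta_j = \zeta_{j-1}+\zeta_{j-2}$ and $\zeta_* = \zeta_{m-1}+\zeta_{m+1}$.
The final vertex is $\zeta_m/2$.
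For $|i-j| = 0,1,2,\dots$, the values $|\det(\zeta_i,\zeta_j)|$ are the Fibonacci numbers $0,1,1,2,3,\dots$.
For $|j-m| = 0,1,2,\dots$, the values $|\det(\zeta_*,\zeta_j)|$ are the Lucas numbers $2,1,3,4,\dots$.
So each site has determinant $\pm1$ with its parents and $\pm2$ with its opposite.
The final vertex has determinant $\pm 1$ with $\zeta_{m-3}$, $\zeta_*$, and $\zeta_{m+3}$.

We will place $V_j$ in an open disk $O_j$ around $\zeta_j$, and obtain the $l$-th copy by rotating everything by the angle $lt$.
Choose first $t>0$ and then the disks so small that all strict inequalities $|\det| < 1$ and $|\det| > 1$ among the $\zeta_j$ and the final vertex persist between all rotated copies.
Then the copies of each $V_j$ together form a clique.
Moreover, $\zeta_0,\zeta_1,-\zeta_2$ have equal length and mutual angles $2\pi/3$.
So for $i \in \mathbb{Z}_3$, the $l$-th copy of $\zeta_i$ and the $l'$-th copy of $\zeta_{i+1}$ have absolute determinant
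\[
  \sin\big(2\pi/3 + (l'-l)t\big)\big/\sin(2\pi/3).
\]
This is less than $1$ for $l<l'$ and greater than $1$ for $l>l'$.
For small enough disks, we thus get a cyclic pattern.

We process the sites in order, with $*$ last.
For each site $j$, we choose an open set $O_j' \subseteq O_j$ containing $\zeta_j$, in which all core vertices will lie, and we add two vectors $(1\pm\eps_j)\zeta_j \in O_j'$ to $U_j$.
These vectors guarantee~(c).
For $j \in \{0,1,2\}$, take $O_j' = O_j$.

For any other site $j$, let $D \subseteq O_j$ be a neighborhood of $\zeta_j$ whose vectors split the pair $(1\pm\eps_i)\zeta_i$, with strict inequalities, for both parents $i$.
For each parent $i$, pick $x' = \zeta_j + \kappa\zeta_i \in D$ with $\kappa \ne 0$.
Then $\det(\zeta_i,x') = \det(\zeta_i,\zeta_j) = \pm1$.
Since $\zeta_j$ and $x'$ are linearly independent, there is a short vector $e$ such that $y = \zeta_i + e$ and $y' = \zeta_i - e$ lie in $O_i'$ and satisfy
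\[
  |\det(y,\zeta_j)| < 1 < |\det(y',\zeta_j)|
  \qquad\text{and}\qquad
  |\det(y',x')| < 1 < |\det(y,x')|.
\]
Add $y,y'$ to $U_i$ and $x'$ to $V_j \setminus U_j$.
Then choose $O_j' \subseteq D$ so that, for both parents, the first pair of inequalities holds for all vectors of $O_j'$ in place of $\zeta_j$.
This gives (a) and (b), also for the vertices that are added to $U_j$ later.

All required inequalities are strict, so after a slight perturbation \cref{lem:limit} applies.
Every site is a parent of at most three sites, so $|V_j| \le 10$.
Sort the vertices by site, treating $*$ and the final vertices as belonging to site $m$.
Edges only join sites that differ by at most $3$, so the bandwidth is $O(N)$.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{main:sparse}}{Theorem 3}}

Consider a representation of $H$.
For $0 \le q \le k$, let $\delta_q$ be the maximum of $|f(x,y) - 1|$ over all $x,y$ from two different cores among $U_{3q},U_{3q+1},U_{3q+2}$.

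Suppose that $\delta = \delta_q$ is small.
By \cref{lem:snap}, these three cores are $O(\delta)$-close to the corners $z_{3q},z_{3q+1},z_{3q+2}$ of a unit triangle.
For the following sites $j$, let $z_j$ be the mirror image of the point of the opposite in the line through the points of the parents.
We only do this for a bounded number of sites, so all triangles involved define the same distance $\|\cdot\|$ up to constant factors.
By (a), \cref{lem:pin}, and induction, each vertex of $V_j$ is $O(\delta)$-close to $z_j$ or to the point of the opposite.
The latter would make it adjacent to the core of the opposite.
Therefore,
\begin{equation}\label{eq:strip}
  \text{all vertices of $V_j$ are $O(\delta)$-close to $z_j$.}
\end{equation}

\begin{lemma}\label{lem:square}
If $q<k$ and $\delta_q$ is small, then $\delta_{q+1} = O(\delta_q^2)$.
\end{lemma}

\begin{proof}
Let $j \in \{3q+3,3q+4,3q+5\}$, let $i$ be a parent of $j$, and take $y,y',x'$ from (b).
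By \eqref{eq:mixed} and \eqref{eq:strip}, the function $f(\cdot,y') - f(\cdot,y)$ varies by only $O(\delta^2)$ on $V_j$.
It is negative at $x'$.
Thus, every $x \in U_j$ satisfies
\[
  f(x,y) \le 1 < f(x,y') \le f(x,y) + O(\delta^2).
\]
So $f(\cdot,y)$ varies by $O(\delta^2)$ on $U_j$, and by \eqref{eq:mixed} the same holds for $f(\cdot,z_i)$.
This applies to both parents.
In addition, $f(\cdot,z_j) = O(\delta^2)$ on $U_j$ by \eqref{eq:quadric}.
Hence, $U_j$ has diameter $O(\delta^2)$ with respect to $\|\cdot\|$.
By (a), any two of the three cores are joined by an edge and by a non-edge.
With \eqref{eq:lip}, all values of $f$ between them are $1+O(\delta^2)$.
\end{proof}

The final vertex is almost at distance $2r$ from three points that lie on a circle of larger radius.
This is possible only if both radii are huge.

\begin{lemma}\label{lem:final}
If $\delta_k$ is small, then $1/c = O(\delta_k)$.
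\end{lemma}

\begin{proof}
Apply \eqref{eq:strip} with $q=k$ to the sites $m,\dots,m+3$ and $*$.
The points $z_{m-3},z_*,z_{m+3}$ are the mirror images of $z_m$ in three consecutive unit triangles around $z_m$.
Seen from $z_m$, they lie at angles $-\theta,0,\theta$ and at a common distance $\rho$, where $\cosh\rho = 1+(c-1)(2+\tau)$.
In the hyperboloid model, this gives
\[
  z_{m-3} + z_{m+3} - \tau z_* = (2-\tau)\cosh\rho\cdot z_m.
\]
Taking the product with the final vertex $y$ yields
\[
  f(y,z_{m-3}) + f(y,z_{m+3}) - \tau f(y,z_*) = (2-\tau)(2+\tau) + (2-\tau)\cosh\rho\cdot f(y,z_m).
\]
Use the coordinates of the triangle $z_m,z_{m-1},z_{m+1}$, and let $E = \delta_k(1+\|y-z_m\|)$.
By (c) and \eqref{eq:lip}, the three values of $f$ on the left are $1+O(E)$.
As $(2-\tau)\cosh\rho \ge (6c-4)/(c+1) \ge 1$, we obtain
\[
  (2-\tau)(1+\tau) + f(y,z_m) = O(E).
\]
By \eqref{eq:mirror} and $f(y,z_*) = 1+O(E)$, the other two coordinates of $y$, which are non-negative, are $O(1+E)$.
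Since $\delta_k$ is small, it follows that $\|y-z_m\| = O(1)$.
Thus, $2/(c+1) = 2-\tau = O(\delta_k)$.
\end{proof}

Let $C \ge 1$ be a sufficiently large absolute constant, so that $\delta_q \le 1/(2C)$ is small and implies $\delta_{q+1} \le C\delta_q^2$.
By \cref{lem:anchor}, there is an absolute constant $N$ such that every representation of the graph from \cref{lem:sparse-construction} contains a copy of $H$ with $\delta_0 \le 1/(2C)$.
In this copy $C\delta_k \le 2^{-2^k}$, so \cref{lem:final} gives $\cosh 2r = \Omega(2^{2^k})$.
For large $k$, this means $r = \Omega(2^k)$.
The graph has $\Theta(k)$ vertices and bounded bandwidth, which proves \cref{main:sparse}.

\section{Prescribing the Radius Set}\label{sec:universal}

The remaining results follow from one theorem.
An \emph{arithmetic circuit} has variables and the constant $1$ as inputs, and binary gates $+$, $-$, $\times$.
Its size is the total number of inputs, gates, and outputs.

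\begin{theorem}\label{thm:master}
Given an arithmetic circuit of size $n$ that computes polynomials $F_1,\dots,F_q \in \mathbb{Z}[c,y_1,\dots,y_l]$, one can construct in polynomial time a graph $G$ that has $O(n)$ vertices, is covered by four cliques, and satisfies
\[
  R(G) = R_s(G) = \{ r>0 \mid \text{there is } y \in \R^l \text{ with } F_i(\cosh 2r,y) > 0 \text{ for all } i \}.
\]
\end{theorem}

In \cref{sec:transfer}, we translate a problem about points and half-planes in the Euclidean plane into graphs.
The radius enters this problem only through the angle $\theta$.
In \cref{sec:arithmetic,sec:master}, we use it to simulate arithmetic.

\subsection{From Cut Systems to Graphs}\label{sec:transfer}

A \emph{cut system} consists of a finite set $P$ and non-empty families $\calX_1,\dots,\calX_{2m}$ of non-empty proper subsets of $P$, called \emph{cuts}.
Its size is $|P| + \sum_k|\calX_k|$.
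Write $u(\alpha) = (\cos\alpha,\sin\alpha)$.
Angles $\alpha_1 < \dots < \alpha_{2m} < \alpha_1+\pi$ are \emph{feasible} if there is a map $\lambda\colon P \to \R^2$ with
\[
  \lambda(p)\cdot u(\alpha_k) > \lambda(p')\cdot u(\alpha_k)
  \qquad\text{whenever } X \in \calX_k,\ p \in X,\ p' \in P \setminus X.
\]
They are \emph{$\theta$-paired} if $\alpha_{m+k} = \alpha_k+\theta$ for all $k \in [m]$.

\begin{theorem}\label{thm:transfer}
Given a cut system of size $n$, one can construct in polynomial time a graph $G$ that has $O(n)$ vertices, is covered by four cliques, and satisfies the following for every $r>0$.
\begin{enumerate}
  \item If there are feasible $\theta$-paired angles with $\alpha_m - \alpha_1$ arbitrarily small, then $r \in R_s(G)$.
  \item If $r \in R(G)$, then there are feasible $\theta$-paired angles.
\end{enumerate}
\end{theorem}

We first sketch the idea.
The set $P$ sits near one corner of a unit triangle.
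Vertices near the other two corners split $P$ along circular arcs, which are almost lines, in two groups of directions that differ by almost $\theta$.
To obtain exact lines and exact angles, we impose every cut twice, from two directions that are forced to differ by more than all errors.
The cut is then realized by a line for a direction in between, and we are free to choose these directions $\theta$-paired.
The errors are proportional to the size of $P$.
A fourth clique serves to convert this size into a gap between directions.

\subparagraph{Construction.}
Let $K$ and $N$ be absolute constants, to be chosen later.
For $k \in [m]$, let $\Lambda_k$ be a list of $\max\{|\calX_k|,|\calX_{m+k}|\}$ pairs from $\calX_k \times \calX_{m+k}$ in which every cut of the two families occurs.
The $k$-th \emph{spacer} is the list that starts and ends with the first pair of $\Lambda_k$ and has $K$ repetitions of $(P,P),(\emptyset,\emptyset)$ in between.
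The $k$-th \emph{block} consists of $\Lambda_k$, the $k$-th spacer, and $\Lambda_k$ again.
Concatenating the $m$ blocks gives a list $(X_1,Y_1),\dots,(X_L,Y_L)$.
We call its indices \emph{levels}.
A level is \emph{proper} if its pair consists of cuts.

The graph $G_0$ consists of four cliques $P$, $A = \{a_1,\dots,a_L\}$, $B = \{b_1,\dots,b_L\}$, and $W = \{w_1,\dots,w_L\}$.
The neighbors of $a_\ell$ and $b_\ell$ in $P$ are $X_\ell$ and $Y_\ell$, respectively.
There are no edges between $P$ and $W$.
Each of $a_\ell b_j$, $a_\ell w_j$, and $w_\ell b_j$ is an edge if and only if $\ell > j$.

The graph $G$ consists of $N$ copies of $G_0$.
The copies of $P$ together form a clique, and the same holds for $A$, $B$, and $W$.
There are no edges between copies of $P$ and copies of $W$.
For $k \ne l$ and
\begin{equation}\label{eq:arcs}
  (S,T) \in \{(P,A),\ (A,B),\ (B,P),\ (A,W),\ (W,B)\},
\end{equation}
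there are all edges between the $k$-th copy of $S$ and the $l$-th copy of $T$ if $k<l$, and none if $k>l$.
In particular, the copies of $P,A,B$ form a cyclic pattern.

\begin{proof}[Proof of \cref{thm:transfer}, Part 1]
Fix $r$, a unit triangle $z_0,z_1,z_2$, and $z_3 = z_0'$.
We place $P,A,B,W$ near $z_0,z_1,z_2,z_3$, respectively.

Seen from the center of the triangle, $z_0,z_1,z_3,z_2$ lie at angles $0,\frac{2\pi}{3},\pi,\frac{4\pi}{3}$.
Rotate the $k$-th copy about this center by $-kt$, for a sufficiently small $t>0$.
For each pair in \eqref{eq:arcs}, the corresponding corners of copies $k$ and $l$ then have distance less than $2r$ if $k<l$, and more than $2r$ if $k>l$.
Moreover, $d(z_0,z_3) > 2r$, and the midpoint of $z_1z_2$ has distance less than $2r$ from all four corners.
Hence, it suffices to represent $G_0$ with its four cliques arbitrarily near the four corners.

Use polar coordinates around $z_0$ in which $z_1,z_3,z_2$ have angles $0,\theta/2,\theta$.
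Take feasible $\theta$-paired angles with $\alpha_1 = 0$ and $\alpha_m$ as small as needed, and let $\lambda$ be a corresponding map.
Choose angles
\[
  \beta_1 < \beta_1' < \beta_1'' < \beta_2 < \beta_2' < \beta_2'' < \dots < \beta_L''
\]
such that those of the $k$-th block are near $\alpha_k$.
If they are near enough, then $\lambda$ strictly separates $X_\ell$ from $P \setminus X_\ell$ in direction $u(\beta_\ell)$, and $Y_\ell$ from $P \setminus Y_\ell$ in direction $u(\theta+\beta_\ell'')$.
Obtain $a_\ell,w_\ell,b_\ell$ by rotating $z_1,z_3,z_2$ about $z_0$ by $\beta_\ell,\beta_\ell',\beta_\ell''$, respectively.
This realizes all edges and non-edges within $A \cup B \cup W$ with strict inequalities.

Choose $h_\ell \in \R$ such that $\lambda(p)\cdot u(\beta_\ell) - h_\ell$ is positive on $X_\ell$ and negative on $P \setminus X_\ell$.
Place each $p \in P$ at the point with the same polar coordinates as $\eps\lambda(p)$, and move $a_\ell$ radially to distance $2r+\eps h_\ell$ from $z_0$.
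As $\eps \to 0$,
\[
  d(p,a_\ell) = 2r + \eps\big(h_\ell - \lambda(p)\cdot u(\beta_\ell)\big) + o(\eps).
\]
Treat $b_\ell$ in the same way.
For small enough $\eps$, this is a representation of $G_0$.
\end{proof}

For Part 2, consider any representation of $G$.
We choose $K$ large, then $\eta \le 1/K$ small, and then $N$ according to \cref{lem:anchor}.
The hidden constants below depend on none of these.

For large enough $N$, there are a copy of $G_0$ and a unit triangle with $z_0 \in P$ such that $P$, $A$, $B$, and $\{w_2,\dots,w_{L-1}\}$ are $\eta$-close to $z_0$, $z_1$, $z_2$, and $z_3 = z_0'$, respectively.
For the first three sets, this is \cref{lem:anchor}, applied with a small multiple of $\eta$.
For the last, it follows from \cref{lem:pin}, since each $w_\ell$ with $1<\ell<L$ splits $A$ and $B$ and is not adjacent to $z_0$.
From now on, we work in this copy.

Use polar coordinates around $z_0$ with $\psi(z_1) = 0$ and $\psi(z_2) = 1$.
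Projecting $x = \sum_i\xi_i z_i$ to the tangent plane at $z_0$ gives
\begin{equation}\label{eq:direction}
  \xi_1 u(0) + \xi_2 u(\theta) = \kappa\, u(\theta\psi(x)),
  \qquad\text{where } \kappa = \frac{\sinh d(z_0,x)}{\sinh 2r}.
\end{equation}
By \eqref{eq:xi}, $\xi(x)$ is within $\eta$ of $(0,1,0)$ for $x \in A$, and within $\eta$ of $(0,0,1)$ for $x \in B$.
Define the \emph{offset} $\chi(x)$ as $\psi(x)$ for $x \in A$ and as $\psi(x)-1$ for $x \in B$.
It follows from \eqref{eq:direction} that $\chi(x) = O(\eta)$ and $\kappa = 1+O(\eta)$ on $A \cup B$.

Let $s = \max_{p \in P}\|p - z_0\| \le \eta$.
We have $s>0$ because some vertex splits $P$.

\begin{lemma}\label{lem:gap}
For each $k \in [m]$, there is a number $\chi_k$ such that $a_\ell$ and $b_\ell$ have offset at most $\chi_k - s$ for every proper level $\ell$ before the $k$-th spacer, and offset at least $\chi_k+s$ for every proper level $\ell$ after it.
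\end{lemma}

\begin{proof}
For $i \in \{1,2\}$, let $s_i = \max_P f_i - \min_P f_i$.
Since $z_0 \in P$ and $f_0 \le s^2/2$ on $P$, we have $\max\{s_1,s_2\} \ge s/3$.
By \eqref{eq:mixed}, all $x \in A$ and $p \in P$ satisfy
\begin{equation}\label{eq:radial}
  |f(x,p) - f_0(x) - f_1(p) + 1| \le \eta s.
\end{equation}
Hence $|f_0(x) - 1| \le 2s$ if $x$ splits $P$, and the same holds in $B$.
So \cref{lem:polar} applies with $h = 2s$ to the vertices of $A \cup B$ on proper levels.
In particular, $f(a,b) = \sigma(1+\chi(b)-\chi(a)) + O(s)$ for such $a \in A$ and $b \in B$.
For proper levels $\ell<\ell'$, the pairs $a_\ell b_\ell$ and $a_{\ell'}b_{\ell'}$ are non-edges and $a_{\ell'}b_\ell$ is an edge.
Thus,
\begin{equation}\label{eq:monotone}
  \text{the sequence } \chi(a_\ell),\ \chi(b_\ell),\ \chi(a_{\ell'}),\ \chi(b_{\ell'}) \text{ is increasing up to errors } O(s).
\end{equation}

Let $i$ and $j$ be the first and last level of the $k$-th spacer.
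Both are proper, and $1<i<j<L$.
For $i \le \ell < j$, consider $\Delta = (\Delta_0,\Delta_1,\Delta_2) = \bar a_\ell - \bar a_{\ell+1}$.
Both $b_\ell$ and $w_\ell$ are adjacent to $a_{\ell+1}$ but not to $a_\ell$.
They are $\eta$-close to $z_2$ and $z_3$, so \eqref{eq:mixed}, \eqref{eq:mirror}, and \eqref{eq:flat} give
\[
  \Delta_2 \ge -\eta|\Delta|, \qquad
  \tau\Delta_1 + \tau\Delta_2 - \Delta_0 \ge -\eta|\Delta|, \qquad
  |\Delta_1| \le \eta|\Delta|.
\]
It follows that $\tau\Delta_2 \ge \max\{\Delta_0,0\} - 3\eta|\Delta|$.
Also, $|\Delta| \le |\Delta_0| + \Delta_2 + 3\eta|\Delta|$, and hence $|\Delta| \le 2(|\Delta_0|+\Delta_2)$.
For $\eta \le 1/24$, we conclude that
\begin{equation}\label{eq:step}
  (\tau+6\eta)\Delta_2 \ge \tfrac12\Delta_0 + \tfrac14|\Delta_0|.
\end{equation}

We sum \eqref{eq:step} over $i \le \ell<j$.
The terms $\Delta_0$ telescope to $f_0(a_i) - f_0(a_j) \ge -4s$.
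In $K$ of the steps, $a_\ell$ is adjacent to all of $P$ and $a_{\ell+1}$ to none of $P$.
In each such step, \eqref{eq:radial} gives $|\Delta_0| \ge s_1 - 2\eta s$.
As $K\eta \le 1$ and $1 \le \tau+6\eta \le 3$, we obtain
\[
  f_2(a_i) - f_2(a_j) \ge Ks_1/12 - 3s.
\]
On proper levels, $f_2(a) = \sigma(1-\chi(a)) + O(s)$ by \cref{lem:polar}.
Therefore, $\chi(a_j) - \chi(a_i) \ge \Omega(Ks_1) - O(s)$.
Exchanging $A$ and $B$ and reversing the order of the levels, the same argument gives $\chi(b_j) - \chi(b_i) \ge \Omega(Ks_2) - O(s)$.

By \eqref{eq:monotone}, every offset on a proper level after the spacer thus exceeds every offset on a proper level before it by at least $\Omega(Ks) - O(s)$.
For a sufficiently large absolute constant $K$, this is at least $2s$.
\end{proof}

\begin{proof}[Proof of \cref{thm:transfer}, Part 2]
There are proper levels before, between, and after the spacers.
Hence, $\chi_1 < \dots < \chi_m$ and $\chi_k = O(\eta)$.
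The angles $\alpha_k = \theta\chi_k$ and $\alpha_{m+k} = \theta(1+\chi_k)$ are therefore increasing, span less than $\pi$, and are $\theta$-paired.
We show that they are feasible, with $\lambda$ defined by
\[
  \lambda(p)\cdot u(0) = -f_1(p) \qquad\text{and}\qquad \lambda(p)\cdot u(\theta) = -f_2(p).
\]
Let $k \in [2m]$, $X \in \calX_k$, $p \in X$, and $p' \in P \setminus X$.
Put $D = \bar p' - \bar p$ and $g(t) = (\lambda(p)-\lambda(p'))\cdot u(\theta t)$, so that $g(0) = D_1$ and $g(1) = D_2$.
We have to show that $g(t_0) > 0$ for $t_0 = \alpha_k/\theta$.

If $x \in A \cup B$ is adjacent to $p$ but not to $p'$, then \eqref{eq:xi} and \eqref{eq:direction} yield
\[
  0 < f(x,p') - f(x,p) = \xi_0D_0 + \kappa\, g(\psi(x)).
\]
Here $|\xi_0| \le \eta$ and $\kappa \ge \frac12$, and $|D_0| \le s|D|$ by \eqref{eq:flat}.
Thus,
\begin{equation}\label{eq:almost}
  g(\psi(x)) > -2\eta s|D|.
\end{equation}
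The cut $X$ occurs both before and after the spacer of its block.
By \cref{lem:gap}, there is one such vertex $x$ with $\psi(x) \le t_0 - s$ and one with $\psi(x) \ge t_0+s$.
Both have $\psi(x) = t_0+O(\eta)$.

For all $h$, we have
\[
  g(t_0+h) = g(t_0)\cos\theta h + g'(t_0)\,\frac{\sin\theta h}{\theta}.
\]
Taking $h = -t_0$ and $h = 1-t_0$ shows that $|D| \le 2(|D_1|+|D_2|) \le 8(|g(t_0)|+|g'(t_0)|)$.
Now suppose that $g(t_0) \le 0$.
Of the two vertices $x$, choose one for which $h = \psi(x) - t_0$ satisfies $g'(t_0)h \le 0$.
Then
\[
  g(\psi(x)) \le -\tfrac12\big(|g(t_0)| + s|g'(t_0)|\big) \le -s|D|/16.
\]
For $\eta \le 1/32$, this contradicts \eqref{eq:almost}.
\end{proof}

\subsection{Arithmetic with Cut Systems}\label{sec:arithmetic}

For angles $\alpha_1 < \dots < \alpha_{2m} < \alpha_1+\pi$ and $k<2m$, the vector $u(\alpha_k)$ is a positive multiple of $u(\alpha_1) + t_k u(\alpha_{2m})$, where
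\[
  t_k = \frac{\sin(\alpha_k-\alpha_1)}{\sin(\alpha_{2m}-\alpha_k)}.
\]
We call $0 = t_1 < t_2 < \dots < t_{2m-1}$ the \emph{slopes}.
A \emph{slope system} is a non-empty system of inequalities in positive real variables, each of the form
\[
  x > y+z, \qquad x < y+z, \qquad\text{or}\qquad x > \frac{t_j}{t_k}\,y \quad\text{with } 1<j,k<2m.
\]
The slopes are parameters of the system, and $j=k$ is allowed.

\begin{lemma}\label{lem:slopes}
Given $m \ge 2$ and a slope system with $n$ inequalities, one can construct in polynomial time a cut system of size $O(n+m)$ for which angles are feasible if and only if the slope system is solvable for their slopes.
\end{lemma}

\begin{proof}
We describe a map $\lambda$ by the coordinates $h(p) = \lambda(p)\cdot u(\alpha_1)$ and $v(p) = \lambda(p)\cdot u(\alpha_{2m})$.
Direction $k<2m$ orders the points by $h+t_kv$, and direction $2m$ orders them by $v$.
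Denote these strict orders by $\prec_k$.
We first list some relations that encode the system, and then turn them into cuts.

A \emph{ruler} consists of three points that are required to be increasing in $\prec_1$.
Their $h$-coordinates bound three intervals $I_1$, $I_2$, and $I_3 = I_1 \cup I_2$.
Each variable gets its own ruler and is represented by the length of its first interval.
For an inequality $x>y+z$, we take a fresh ruler and require $x > |I_3|$, $|I_1| > y$, and $|I_2| > z$.
For $x<y+z$, we reverse these three inequalities.
Using intermediate variables if necessary, the system becomes an equivalent list of comparisons $|I| > (t_j/t_k)|I'|$ between intervals on different rulers.

Consider such a comparison, where $I$ runs from $b$ to $b'$ and $I'$ runs from $d$ to $d'$.
We add a \emph{gadget} of four new points $p,p',q,q'$ and require
\begin{gather}
  b \prec_1 p, \qquad p' \prec_1 b', \qquad q \prec_1 d, \qquad d' \prec_1 q', \label{eq:req1}\\
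  p' \prec_{2m} q', \qquad q \prec_{2m} p, \qquad p \prec_j p', \qquad q' \prec_k q. \label{eq:req2}
\end{gather}
These relations imply the comparison, since
\[
  \frac{|I|}{t_j} > \frac{h(p')-h(p)}{t_j} > v(p)-v(p') > v(q)-v(q') > \frac{h(q')-h(q)}{t_k} > \frac{|I'|}{t_k}.
\]

It remains to enforce each relation by a cut that is compatible with every solution, for all slopes.
Given slopes and a solution, place the rulers on the line $v=0$ in a fixed order.
For the $g$-th gadget ($g \ge 1$), choose a height $H$ with $|I|/t_j > H > |I'|/t_k$ and put
\begin{align*}
  p &= (h(b)+g\eps,\ gZ+H+\eps), & p' &= (h(b')-g\eps,\ gZ-\eps),\\
  q &= (h(d)-g\eps,\ gZ+H), & q' &= (h(d')+g\eps,\ gZ).
\end{align*}
Here, the gaps between rulers are chosen large in terms of the slopes and all heights, then $Z$ is chosen large, and finally $\eps>0$ is chosen small.

In this placement, $\prec_1$ is a total order that can be read off from the list of comparisons and does not depend on the slopes or the solution.
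It satisfies \eqref{eq:req1} and the relations of the rulers.
For each of these relations $x \prec_1 y$, we add to $\calX_1$ the cut consisting of $y$ and all later points.

In every direction other than the first, the ruler points come first and are followed by the gadgets, one after another.
For the four relations \eqref{eq:req2} of a gadget, we take the cuts consisting of all later gadgets together with $\{p,q,q'\}$, $\{p\}$, $\{p'\}$, and $\{q\}$, respectively.
If the ruler of $I'$ is to the right of the ruler of $I$, we add $q,q'$ to the third cut.
Otherwise, we add $p,p'$ to the fourth.
To make all families non-empty, we also add the set of all gadget points to each of $\calX_2,\dots,\calX_{2m}$.

These cuts imply all required relations, and the placement above realizes them for every solution.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:master}}{the General Theorem}}\label{sec:master}

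\subparagraph{Recovering the Radius.}
Consider $\theta$-paired angles with $m \ge 3$.
The rotation by $\theta$ acts on slopes as a Möbius transformation $T$ with $T(0) = t_{m+1}$, $T(t_{m-1}) = t_{2m-1}$, and $T(t_m) = \infty$.
Hence,
\[
  T(t) = \frac{\mu t + t_mt_{m+1}}{t_m - t},
  \qquad\text{where }
  \mu = \frac{t_{2m-1}(t_m-t_{m-1}) - t_mt_{m+1}}{t_{m-1}}.
\]
The squared trace of a matrix divided by its determinant is invariant under scaling and conjugation.
Therefore,
\begin{equation}\label{eq:trace}
  \Big(\frac{2c}{c+1}\Big)^2 = 4\cos^2\theta = \frac{(\mu+t_m)^2}{t_m(\mu+t_{m+1})}.
\end{equation}
The denominator is positive.
After division by $t_{m-1}^2$, the numerator and the denominator are fixed integer polynomials in the three ratios $t_m/t_{m-1}$, $t_{m+1}/t_{m-1}$, and $t_{2m-1}/t_{m-1}$.
The left side of \eqref{eq:trace} is an increasing function on the positive reals.
So for a positive variable $x$, each of the conditions $x<c$ and $x>c$ is equivalent to one fixed strict polynomial inequality in $x$ and these three ratios.

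\subparagraph{Elementary Inequalities.}
Write every input and every gate of the given circuit as a difference of two positive quantities.
This yields a circuit of size $O(n)$ that uses only $+$ and $\times$ and whose inputs are $1$, the parameter $c$, and positive variables.
Each condition $F_i>0$ becomes an inequality $g>g'$ between two of its gates.

For every gate $g = g_1 \circ g_2$, introduce positive variables $g^-$ and $g^+$ with $g^- < g_1^- \circ g_2^-$ and $g^+ > g_1^+ \circ g_2^+$.
For the parameter, introduce positive variables with $c^- < c < c^+$.
For the other inputs, let $g^- = g^+ = g$.
Replace each condition $g>g'$ by $g^- > (g')^+$.
Since $+$ and $\times$ are monotone and continuous on the positive reals, solvability is unchanged.

Now rewrite $c^-<c<c^+$ using \eqref{eq:trace}.
Apply the same procedure to these two polynomial inequalities, with the three slope ratios as parameters.
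We obtain $O(n)$ inequalities of the forms $x>y$, $x \gtrless y+z$, $x \gtrless yz$, and $x \gtrless t_j/t_k$, whose operands are positive variables or $1$.
For $\theta$-paired angles, they are solvable if and only if the inequalities $F_i(\cosh 2r,y)>0$ are.

\subparagraph{Removing Products.}
Introduce a positive variable $e$, and substitute $x/e$ for each variable $x$ and $e/e$ for $1$.
After clearing denominators, all inequalities are of a form allowed in a slope system, except for those of the form $xx' > yy'$.
Such an inequality holds if and only if there is a $\nu>0$ with $x > \nu y$ and $x' > y'/\nu$.

For each of them, reserve four private consecutive indices $i,\dots,i+3$ in $\{2,\dots,m-2\}$, which is possible with $m = O(n)$.
Set
\[
  \nu = \frac{t_{i+1}}{t_i}\cdot\frac{t_{i+2}}{t_{i+3}}.
\]
With one intermediate variable each, $x > \nu y$ and $x' > y'/\nu$ become inequalities of a slope system.
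Let $G$ be the graph obtained from the resulting slope system by \cref{lem:slopes} and \cref{thm:transfer}.

If $r \in R(G)$, then the slope system is solvable for some $\theta$-paired angles.
Hence, the inequalities $F_i(\cosh 2r,y)>0$ are solvable.

Conversely, suppose that they are solvable.
Choose $0 = \alpha_1 < \alpha_{m-1} < \alpha_m < \theta$ with $\alpha_m$ arbitrarily small.
By pairing, this determines $\alpha_{m+1},\alpha_{2m-1},\alpha_{2m}$, and thus the slopes in \eqref{eq:trace}.
Solve the elementary inequalities and choose a suitable $\nu$ for each product.
Every positive number is a quotient of two numbers greater than $1$, so all these values of $\nu$ are attained by some sequence $0 < t_2 < \dots < t_{m-2} < t_{m-1}$.
Every such sequence arises from angles $\alpha_1 < \alpha_2 < \dots < \alpha_{m-1}$.
Completing them by $\alpha_{m+k} = \alpha_k+\theta$ gives feasible $\theta$-paired angles, so $r \in R_s(G)$.
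As $R_s(G) \subseteq R(G)$, this proves \cref{thm:master}.

\subsection{Proofs of \texorpdfstring{\cref{main:universal,main:bounds,main:hard}}{Theorems 1, 2, and 4}}

We use quantifier elimination in the following form~\cite[Theorem~14.16]{BPR}.
Consider an existential formula over the reals with one free variable and $k$ quantified variables, whose integer polynomials have degree at most $2$ and coefficients of constant bit size.
It is equivalent to a quantifier-free formula whose integer polynomials have degree and coefficient bit size $2^{O(k)}$.

For an $n$-vertex graph $G$, the hyperboloid model expresses each of $r \in R(G)$ and $r \in R_s(G)$ by such a formula, with free variable $c-1$ and $k = O(n)$.

\begin{proof}[Proof of \cref{main:universal}]
Clearly, (3) implies (1) and (2).
To see that each of (1) and (2) implies (4), note that by quantifier elimination both $R(G)$ and $R_s(G)$ are finite unions of intervals and points.
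At their finite endpoints, $\cosh 2r$ is algebraic, which is equivalent to $e^r$ being algebraic.
It remains to show that the sets are open.
The map $(\rho,\varphi) \mapsto ((1-\eps)\rho,\varphi)$ in polar coordinates is $(1-\eps)$-Lipschitz, because $\sinh((1-\eps)\rho) \le (1-\eps)\sinh\rho$.
For small enough $\eps$, it turns a (strong) representation into one in which all inequalities are strict.
The latter works for all nearby radii.

Now assume (4).
In terms of $c$, membership in $U$ is a combination, by conjunctions and disjunctions, of conditions $c>\beta$ and $c<\beta$ with $\beta$ algebraic.
Let $F$ be an integer polynomial with a simple root at $\beta$ and $F'(\beta)>0$.
Take rationals $q<\beta<q'$ such that $F$ has no other root in $[q,q']$.
Then
\[
  c>\beta \iff c>q \ \text{ and } \ \big(F(c)>0 \text{ or } c>q'\big).
\]
The condition $c<\beta$ is symmetric.
Thus, $U$ is described by a conjunction of clauses $F_1(c)>0 \vee \dots \vee F_k(c)>0$ with integer polynomials $F_i$.
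Such a clause holds if and only if $\sum_i y_i^2F_i(c) > 0$ for some reals $y_i$.
Now \cref{thm:master} gives (3).
\end{proof}

\begin{proof}[Proof of \cref{main:bounds}]
At a boundary point $r>0$ of $R(G)$, the number $c-1 = 2\sinh^2 r$ is a non-zero root of a non-zero integer polynomial with coefficient bit size $2^{O(n)}$.
By Cauchy's bound, it lies between $2^{-2^{O(n)}}$ and $2^{2^{O(n)}}$.
This gives the claimed range for $r$.

The number $Q = 2^{2^n}$ is computed by a circuit of size $O(n)$.
Applying \cref{thm:master} to the polynomials $c-Q$, $Q-c$, and $1-Q(c-1)$ yields the three families.
\end{proof}

\begin{proof}[Proof of \cref{main:hard}]
Membership in $\exists\R$ follows from the formula for $R_s(G)$.
Deciding whether a system of strict polynomial inequalities $F_i(y)>0$ has a real solution is $\exists\R$-complete~\cite{SS}.
Such a system does not involve $c$, so \cref{thm:master} yields a graph with $R_s(G) = (0,\infty)$ if it is solvable and $R(G) = \emptyset$ otherwise.

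For the last claim, let $n$ be the size of a circuit for the $F_i$.
Replace each $F_i$ by $v_i^2F_i + w_i^2(c-2^{2^n})$, with new variables $v_i$ and $w_i$.
The resulting graph has $O(n)$ vertices.
If the original system is solvable, then $R_s(G) = (0,\infty)$.
Otherwise, $R(G) = R_s(G) = \{r \mid \cosh 2r > 2^{2^n}\}$.
\end{proof}

\section{Open Questions}

Our graphs with prescribed radius set have large cliques, while the sparse graphs of \cref{sec:sparse} only enforce a lower bound on the radius.
We do not know whether the two constructions can be combined.

\begin{question}
Is there a constant $\Delta$ such that every radius set is attained by a graph of maximum degree at most $\Delta$?
\end{question}

We have shown that exponential radius is needed both for SHUDGs and for HUDGs with constant clique number.
Neither construction covers the intersection of these two classes, which is where the lower bounds on row-treewidth in~\cite{BDHM} come from.

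\begin{question}
Does every $n$-vertex SHUDG with constant clique number have a representation with radius $O(\log n)$?
\end{question}

Finally, in higher dimensions there are relations between different radii and different dimensions~\cite{BGH}.
\Cref{main:universal} describes what can happen in dimension two.

\begin{question}
Which functions of the radius occur as the hyperbolic sphericity of a graph?
\end{question}

\begin{thebibliography}{99}

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Springer, second edition, 2006.

\bibitem{BBDJ}
N.~Bieker, T.~Bläsius, E.~Dohse, and P.~Jungeblut.
Recognizing unit disk graphs in hyperbolic geometry is $\exists\R$-complete.
arXiv:2301.05550, 2023.

\bibitem{BDHM}
T.~Bläsius, E.~Dohse, D.~Haun, and L.~Merker.
Product structure and treewidth of hyperbolic uniform disk graphs.
In \emph{SoCG}, 2026. arXiv:2603.18997.

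\bibitem{BFKS}
T.~Bläsius, T.~Friedrich, M.~Katzmann, and D.~Stephan.
Strongly hyperbolic unit disk graphs.
In \emph{STACS}, pages 13:1--13:17, 2023.

\bibitem{BGH}
T.~Bläsius, L.~Großkreutz, and J.-P. von der Heydt.
Hyperbolic sphericity.
arXiv:2610.01336, 2026.

\bibitem{BHKWW}
T.~Bläsius, J.-P. von der Heydt, S.~Kisfaludi-Bak, M.~Wilhelm, and G.~van Wordragen.
Structure and independence in hyperbolic uniform disk graphs.
In \emph{SoCG}, 2025. arXiv:2407.09362.

\bibitem{GPS}
J.~E. Goodman, R.~Pollack, and B.~Sturmfels.
The intrinsic spread of a configuration in $\R^d$.
\emph{J. Amer. Math. Soc.}, 3:639--651, 1990.

\bibitem{HM}
U.~Hoffmann and K.~Merckx.
A universality theorem for allowable sequences with applications.
arXiv:1801.05992, 2018.

\bibitem{Hog}
S.~Høgemo.
Lower bounds for leaf rank of leaf powers.
arXiv:2402.18245, 2024.

\bibitem{KPKVB}
D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat, and M.~Boguñá.
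Hyperbolic geometry of complex networks.
\emph{Phys. Rev. E}, 82:036106, 2010.

\bibitem{MM}
C.~McDiarmid and T.~Müller.
Integer realizations of disk and segment graphs.
\emph{J. Combin. Theory Ser. B}, 103:114--143, 2013.

\bibitem{Mnev}
N.~E. Mnëv.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics 1346, pages 527--543. Springer, 1988.

\bibitem{Pen}
R.~C. Penner.
The decorated Teichmüller space of punctured surfaces.
\emph{Comm. Math. Phys.}, 113:299--339, 1987.

\bibitem{SS}
M.~Schaefer and D.~Štefankovič.
Fixed points, Nash equilibria, and the existential theory of the reals.
\emph{Theory Comput. Syst.}, 60:172--193, 2017.

\bibitem{Shor}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, pages 531--554. AMS, 1991.

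\end{thebibliography}

\end{document}
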